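\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Liouville theorem with constant $\B_k$ curvature]{A short proof of the Liouville theorem for the $\sigma_k$-curvature equation in half space with constant boundary $\B_k$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wei's classification of conformal metrics on $\R^n_+$ with positive constant $\sigma_k$-curvature and positive constant boundary $\B_k^g$ curvature. As in the extension by Chu, Li and Li, nothing is assumed at infinity. The spheres are moved by a single minimization, and the point at infinity is handled with the Laplacian alone.
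\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a Riemannian manifold with boundary, of dimension $n\ge3$, with Schouten tensor
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big).
\]
We regard $A_g$ as an endomorphism and write $\sigma_k(A_g)$ for the $k$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. The symmetric matrices with $\sigma_1,\dots,\sigma_k>0$ form the cone $\Gamma_k^+$.

S. Chen \cite{Chen} introduced the boundary curvature $\B_k^g$ that accompanies $\sigma_k(A_g)$ in its variational problem and in the Chern--Gauss--Bonnet formula. On an umbilic boundary it is
\begin{equation}\label{eq:Bk}
\B_k^g=\sum_{s=0}^{k-1}\frac{(n-1-s)!}{(n-k)!\,(2k-2s-1)!!}\,\sigma_s(A_g^{\T})\,h_g^{2k-2s-1}.
\end{equation}
Here $A_g^{\T}$ is the tangential part of $A_g$, and $h_g$ is the mean curvature, equal to $1$ for the boundary of the Euclidean unit ball. The problem of prescribing $\sigma_k(A_g)$ and $\B_k^g$ in a conformal class goes back to Chang--Chen \cite{CC}. On $\R^n_+=\{x_n>0\}$ its solutions are described as follows.

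\begin{thm}\label{thm:main}
Let $n\ge3$, $1\le k\le n$ and $c_0\ge0$. Let $u\in C^2(\overline{\R^n_+})$ be positive, and suppose that $g=u^{\frac4{n-2}}|dx|^2$ satisfies
\begin{equation}\label{eq:main}
\begin{cases}
\sigma_k(A_g)=2^k\binom nk,\quad A_g\in\Gamma_k^+ &\text{in }\R^n_+,\\
\B_k^g=c_0 &\text{on }\pa\R^n_+.
\end{cases}
\end{equation}
Then there are $b>0$ and $\bar x\in\R^n$ such that
\begin{equation}\label{eq:bubble}
u(x)=\Big(\frac{\sqrt b}{1+b|x-\bar x|^2}\Big)^{\frac{n-2}2}.
\end{equation}
Moreover $A_g^{\T}=2I$, and $h_g=-2\sqrt b\,\bar x_n$ is the unique real root $h$ of
\begin{equation}\label{eq:root}
\sum_{s=0}^{k-1}\frac{(n-1-s)!}{(n-k)!\,(2k-2s-1)!!}\binom{n-1}{s}2^s\,h^{2k-2s-1}=c_0 .
\end{equation}
In particular $h_g>0$ if $c_0>0$.
\end{thm}

Wei \cite[Theorem 1]{Wei} proved this for $c_0>0$, assuming that $|x|^{n-2}u(x)$ has a limit at infinity.\footnote{Relation \eqref{eq:root} is the condition $\B_k^g=c_0$ evaluated on \eqref{eq:bubble}. The relation displayed in \cite[Theorem 1]{Wei} has $-h$ in place of $h$ and the coefficients of dimension $n+1$. We regard this as a misprint.} Chu--Li--Li \cite{CLL} removed that assumption for $2\le k\le n/2$. They also treat boundary conditions of lower order and subcritical equations, which we do not discuss. The contribution of the present note is the proof.

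The classification in the unit ball $B_1$ follows by an inversion.

\begin{cor}\label{cor:ball}
Let $u\in C^2(\overline{B_1})$ be positive and satisfy \eqref{eq:main} with $B_1$ in place of $\R^n_+$. Then $u$ has the form \eqref{eq:bubble}.
\end{cor}

In $\R^n$ the corresponding theorem is due to Caffarelli--Gidas--Spruck \cite{CGS} for $k=1$. For $k\ge2$ it is due to Viaclovsky \cite{V} under a hypothesis at infinity, and to Li--Li \cite{LL05} in a general form without one. For constant boundary mean curvature, which includes the cases $k=1$ and $c_0=0$ above, see Escobar \cite{Es}, Li--Zhu \cite{LZhu} and Li--Li \cite{LL06}. The degenerate problem $\sigma_k(A_g)=0$, $\B_k^g=c_0$ on the hemisphere is studied in Case--Wang \cite{CW} and Chen--Wei \cite{ChW}.

The proof in \cite{Wei} runs the method of moving spheres twice, first for solutions that are regular at infinity and then under the limit assumption. It also calls on a corner Hopf lemma, two calculus lemmas of Li--Zhang \cite{LZhang}, a lemma on superharmonic functions from \cite{LL05}, the method of moving planes, and the classification of radial solutions in \cite{LL06}. The proof in \cite{CLL} rests on a maximum principle for solutions with an isolated boundary singularity, which requires barriers for the nonlinear boundary operator near the singular point. Our argument is shorter for three reasons.
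\begin{enumerate}
\item We record the comparison of a solution with its Kelvin transforms in one continuous function, the intercept of a secant line. One minimization then replaces the starting step, the continuation step, and the distinction between finite and infinite critical radii (Lemma \ref{lem:spheres}).
\item Since $u$ is superharmonic, $|x|^{n-2}u$ has the same lower limit at infinity in the half space as along its boundary (Lemma \ref{lem:growth}). This observation replaces both the limit assumption of \cite{Wei} and the singular maximum principle of \cite{CLL}.
\item Once the boundary values are known, the critical spheres already give radial symmetry in the ball, and a first integral finishes the proof. No second symmetry argument is needed.
\end{enumerate}

Several ideas are taken from earlier work. The method of moving spheres is that of \cite{LZhu,LZhang}. Expanding the critical inequality at infinity, and excluding two different slopes by a mean value inequality, is the idea of Li--Li \cite{LL05}. Applying it on the boundary, and deducing invariance under a Kelvin transform from the boundary values, is due to Wei \cite{Wei}. The passage to the ball follows \cite{LL06}, and the first integral is the one known from \cite{V,CHY}. Beyond standard facts on $\Gamma_k^+$, the only results we quote are the classical maximum principles and Hopf's lemma for linear equations.

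Section 2 contains the linearization and the growth lemma. Section 3 compares a solution with its Kelvin transforms, and Section 4 proves Theorem \ref{thm:main}. The Appendix proves the one linear lemma that we need.

\section{Preliminary}

Put $\HH=\overline{\R^n_+}$ and write $y=(y',y_n)$. Greek indices run from $1$ to $n-1$, and $\bar\nabla$, $\bar\Delta$ act in $y'$. We use the unknown
\[
w=u^{-\frac2{n-2}},\qquad g=w^{-2}|dx|^2 .
\]
The usual transformation laws give
\begin{equation}\label{eq:A}
A_g=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I,\qquad h_g=w_n,\qquad A_g^{\T}=M[w]-\tfrac12w_n^2I,
\end{equation}
where $M[w]:=w\bar\nabla^2w-\frac12|\bar\nabla w|^2I$ is an $(n-1)\times(n-1)$ matrix.

We recall the standard properties of $\Gamma_j^+$; see \cite{CNS}. It is an open convex cone, it is preserved by adding nonnegative matrices, and the derivative $D\sigma_j$ is positive definite on it. By Maclaurin's inequalities, \eqref{eq:main} gives $\sigma_j(A_g)\ge2^j\binom nj$ for $j\le k$, so $A_g\in\Gamma_k^+$ up to the boundary. Since $\pa\sigma_j/\pa A_{nn}=\sigma_{j-1}(A^{\T})$, we also have $A_g^{\T}\in\Gamma_{k-1}^+$. (The cone $\Gamma_0^+$ consists of all symmetric matrices.) Taking traces,
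\begin{equation}\label{eq:traces}
\Delta w>0\ \text{ and }\ \Delta u<0\ \text{ in }\HH,\qquad \bar\Delta w>0\ \text{ on }\pa\HH\ \text{ if }k\ge2 .
\end{equation}
By \eqref{eq:Bk}, $\B_k^g$ is a positive multiple of $h_g$. Hence on $\pa\HH$
\begin{equation}\label{eq:sign}
w_n>0\ \text{ if }c_0>0,\qquad w_n=c_0\ \text{ if }k=1\text{ or }c_0=0 .
\end{equation}
We call $w$ a \emph{solution} on a part of $\HH$ if it is positive and $C^2$ there and $w^{-2}|dx|^2$ satisfies \eqref{eq:main} there.

For $x\in\R^n$ and $\lambda>0$, let
\[
\varphi_{x,\lambda}(y)=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad w_{x,\lambda}(y)=\frac{|y-x|^2}{\lambda^2}\,w(\varphi_{x,\lambda}(y)).
\]
Then $\varphi_{x,\lambda}^*g=w_{x,\lambda}^{-2}|dy|^2$, so the Kelvin transform $w\mapsto w_{x,\lambda}$ preserves the interior equation. If $x\in\pa\HH$, then $w_{x,\lambda}$ is a solution on $\HH\setminus\{x\}$. Note also that the Kelvin transform sends
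\begin{equation}\label{eq:quad}
c_1|y-x|^2+p\cdot(y-x)+c_2\quad\text{to}\quad \frac{c_2}{\lambda^2}|y-x|^2+p\cdot(y-x)+c_1\lambda^2 .
\end{equation}

\subsection{Linearization of $\B_k^g$}

The identity $\pa\B_k^g/\pa h_g=\sigma_{k-1}(A_g^{\T})$ is known; see \cite{Chen,CW,Wei}. Its integrated form makes the ellipticity of $\B_k^g$ evident.

\begin{lem}\label{lem:integral}
On $\pa\HH$ we have $\B_k^g=\B(M[w],w_n)$, where
\[
\B(M,h):=\int_0^h\sigma_{k-1}\big(M-\tfrac{t^2}2I\big)\,dt .
\]
\end{lem}

\begin{proof}
Take $M=M[w]$ and $h=w_n$, and write $j=k-1-s$. By \eqref{eq:A},
\[
\sigma_{k-1}\big(M-\tfrac{t^2}2I\big)=\sum_{s=0}^{k-1}\binom{n-1-s}{j}\sigma_s(A_g^{\T})\Big(\frac{h^2-t^2}2\Big)^{j}.
\]
Since $\int_0^h\big(\frac{h^2-t^2}2\big)^jdt=\frac{j!}{(2j+1)!!}h^{2j+1}$, integration gives \eqref{eq:Bk}.
\end{proof}

\begin{lem}\label{lem:comparison}
Let $w\le\tilde w$ be solutions on $\HH\setminus B_\lambda$, and suppose that $\psi=\tilde w-w$ is not identically zero. Then $\psi>0$ in $\HH\setminus\overline{B_\lambda}$. Moreover, there is $\ve>0$ such that $\psi(y)\ge\ve(|y|-\lambda)$ for $y\in\HH$ with $\lambda\le|y|\le2\lambda$.
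\end{lem}

\begin{proof}
We have
\[
A[\tilde w]-A[w]=w\nabla^2\psi-\tfrac12\big(\nabla(w+\tilde w)\cdot\nabla\psi\big)I+\psi\nabla^2\tilde w ,
\]
and the same formula with $\bar\nabla$ holds for $M[\tilde w]-M[w]$. Integrating $D\sigma_k$ along the segment from $A[w]$ to $A[\tilde w]$, which lies in $\Gamma_k^+$, we obtain
\begin{equation}\label{eq:L}
L\psi:=F^{ij}\psi_{ij}+F^i\psi_i+F\psi=0,
\end{equation}
with continuous coefficients and $(F^{ij})$ positive definite.

Suppose that $k\ge2$ and $c_0>0$. The pairs $(M[w],w_n)$ and $(M[\tilde w],\tilde w_n)$ lie in the set
\[
\big\{(M,h):\ h>0,\ M-\tfrac{h^2}2I\in\Gamma_{k-1}^+\big\},
\]
which is convex because $-h^2$ is concave. On this set $M-\frac{t^2}2I\in\Gamma_{k-1}^+$ for $0\le t\le h$, so $\pa_h\B>0$ and $D_M\B$ is positive definite. Integrating along the segment between the two pairs and dividing by the coefficient of $\psi_n$, we get on $\pa\HH$
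\begin{equation}\label{eq:l}
\ell\psi:=\psi_n+G^{\alpha\beta}\psi_{\alpha\beta}+G^\alpha\psi_\alpha+G\psi=0,
\end{equation}
with continuous coefficients and $(G^{\alpha\beta})$ positive definite. If $k=1$ or $c_0=0$, then \eqref{eq:sign} gives \eqref{eq:l} with $\ell=\pa_n$. In both cases the conclusion follows from Lemma \ref{lem:hopf}.
\end{proof}

\subsection{Growth at infinity}

From now on $w$ is a solution on $\HH$, and
\[
a:=\limsup_{y\in\HH,\ |y|\to\infty}\frac{w(y)}{|y|^2}.
\]
This number does not change when the origin is moved.

\begin{lem}\label{lem:growth}
We have $a<\infty$, and $\displaystyle a=\limsup_{y\in\pa\HH,\ |y|\to\infty}w(y)/|y|^2$.
\end{lem}

\begin{proof}
We compare the positive superharmonic function $u$ with two harmonic functions that vanish at infinity.

First let $\Phi=\gamma|y-e_n|^{2-n}$, where $\gamma>0$ is so small that $u\ge\Phi$ on $\pa B_{1/2}(e_n)$. We have $\Delta(u-\Phi)<0$, and $(u-\Phi)_n<0$ on $\pa\HH$ by \eqref{eq:sign}. So $u-\Phi$ has no negative minimum in $\HH\setminus B_{1/2}(e_n)$. Hence $u\ge\Phi$ there, and $a<\infty$.

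Next take any $\gamma$ with $0<\gamma<\liminf_{y\in\pa\HH,\,|y|\to\infty}|y|^{n-2}u$. Choose $R$ such that $u>\gamma|y|^{2-n}$ on $\pa\HH\setminus B_R$, and let
\[
\Phi=\gamma|y|^{2-n}-Cy_n|y|^{-n}.
\]
For large $C$ we have $u\ge\Phi$ on $\HH\cap\pa B_R$: near $\pa\HH$ by continuity, and elsewhere by the size of $C$. Thus $u\ge\Phi$ on the whole boundary of $\HH\setminus B_R$, and hence in $\HH\setminus B_R$. It follows that $\liminf_{y\in\HH,\,|y|\to\infty}|y|^{n-2}u\ge\gamma$. So the lower limits of $|y|^{n-2}u$ over $\HH$ and over $\pa\HH$ agree, which is the second assertion.
\end{proof}

\section{Comparison with Kelvin transforms}

\begin{lem}\label{lem:spheres}
If $x\in\pa\HH$, $\lambda>0$ and $a\lambda^2\le w(x)$, then $w\le w_{x,\lambda}$ in $\HH\setminus B_\lambda(x)$.
\end{lem}

\begin{proof}
We may take $x=0$. For a unit vector $\theta\in\HH$ and $0\le s<r$, let
\[
D(s,r,\theta)=\frac{r\,w(s\theta)-s\,w(r\theta)}{r-s}=w(s\theta)-s\,\frac{w(r\theta)-w(s\theta)}{r-s}.
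\]
This is the value at $t=0$ of the secant line to $t\mapsto w(t\theta)$ through $t=s$ and $t=r$. Since $w\in C^1$, the function $D$ extends continuously to $0\le s\le r$, and $D(0,r,\theta)=w(0)$. For every $\lambda>0$ and $r\ge\lambda$,
\begin{equation}\label{eq:secant}
(w_{0,\lambda}-w)(r\theta)=\frac{r^2-\lambda^2}{\lambda^2}\,D\Big(\frac{\lambda^2}r,r,\theta\Big).
\end{equation}
By continuity, it therefore suffices to show that $D>0$ whenever $a\,rs<w(0)$.

Fix $\Lambda>0$ with $a\Lambda<w(0)$. If $rs\le\Lambda$ and $r\to\infty$, then $s\to0$ and, uniformly in $s$ and $\theta$,
\begin{equation}\label{eq:far}
\Big(1-\frac sr\Big)D=w(s\theta)-rs\,\frac{w(r\theta)}{r^2}\ge w(0)-a\Lambda-o(1)>0 .
\end{equation}
So the set $Z=\{(s,r,\theta): rs\le\Lambda,\ D\le0\}$ is compact. Suppose that it is not empty, and let $\bar\lambda^2$ be the minimum of $rs$ on $Z$. Then $\bar\lambda>0$, because $D=w(0)>0$ when $s=0$.

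By minimality $D>0$ for $rs<\bar\lambda^2$, so $D\ge0$ for $rs=\bar\lambda^2$. By \eqref{eq:secant} and \eqref{eq:far}, the function $w_{0,\bar\lambda}-w$ is nonnegative in $\HH\setminus B_{\bar\lambda}$ and positive far away. Lemma \ref{lem:comparison} and \eqref{eq:secant} now give
\[
D\Big(\frac{\bar\lambda^2}r,r,\theta\Big)>0\ \text{ for }r>\bar\lambda,\qquad D(\bar\lambda,\bar\lambda,\theta)\ge\frac{\ve\bar\lambda}2>0 .
\]
Thus $Z$ has no point with $rs=\bar\lambda^2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:positive}
We have $a>0$.
\end{lem}

\begin{proof}
If $a=0$, the preceding proof gives $D(r,r,\theta)>0$ for all $r$ and $\theta$, and for every center $x\in\pa\HH$. That is,
\[
w(y)-\nabla w(y)\cdot(y-x)>0\qquad\text{for all }y\in\HH,\ x\in\pa\HH .
\]
The left side is affine in $x$, so $\bar\nabla w(y)=0$. Hence $u$ depends only on $y_n$, with $u''<0$ and $u'(0)\le0$. Such a function cannot stay positive on $[0,\infty)$.
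\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $x\in\pa\HH$ put $\lambda(x)=\sqrt{w(x)/a}$. By Lemma \ref{lem:spheres},
\begin{equation}\label{eq:critical}
w\le w_{x,\lambda(x)}\qquad\text{in }\HH\setminus B_{\lambda(x)}(x).
\end{equation}
We first read off the boundary values from this inequality.

\begin{lem}\label{lem:boundary}
There are $x_0\in\pa\HH$ and $d>0$ such that $w(x)=a(|x-x_0|^2+d^2)$ for all $x\in\pa\HH$.
\end{lem}

\begin{proof}
Let $p(x)=\nabla w(x)-2ax$ for $x\in\pa\HH$. Since $w>0$, it suffices to show that the tangential part $p'(x)$ is constant.

Fix $x$. By \eqref{eq:critical} and Taylor's formula at $x$, as $|y|\to\infty$,
\[
w(y)\le a|y-x|^2+\nabla w(x)\cdot(y-x)+O(1)=a|y|^2+p(x)\cdot y+O(1).
\]
So the solution $\hat w=w_{0,1}$ satisfies $\hat w(z)\le a+p(x)\cdot z+O(|z|^2)$ as $z\to0$. Define $V$ on $\R^m\setminus\{0\}$ by
\[
\begin{cases}
m=n-1,\quad V(z')=\hat w(z',0) &\text{if }k\ge2,\\
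m=n,\quad V(z)=\hat w(z',|z_n|)-c_0|z_n| &\text{if }k=1 .
\end{cases}
\]
In the second case \eqref{eq:sign} shows that $V$ is $C^2$ and that $p_n(x)=c_0$. In both cases $m\ge2$, and $V$ is subharmonic by \eqref{eq:traces} applied to $\hat w$. Moreover, by Lemma \ref{lem:growth} and the bound on $\hat w$,
\begin{equation}\label{eq:V}
\limsup_{z\to0}V=a,\qquad V\le a+p'(x)\cdot z'+O(|z|^2)\quad\text{for each }x\in\pa\HH .
\end{equation}

Let $P$ be the harmonic function in $B_r\subset\R^m$ that equals $V$ on $\pa B_r$. For $\delta>0$, the function $V-P+\delta\log(|z|/r)$ is subharmonic in $B_r\setminus\{0\}$, vanishes on $\pa B_r$, and tends to $-\infty$ at $0$. So it is nonpositive. Letting $\delta\to0$ gives $V\le P$, and hence
\[
a\le P(0)=\frac1{|\pa B_r|}\int_{\pa B_r}V .
\]
Now let $q$ and $\tilde q$ be two values of $p'$. Taking the smaller of the two bounds in \eqref{eq:V},
\[
V\le a+\tfrac12(q+\tilde q)\cdot z'-\tfrac12|(q-\tilde q)\cdot z'|+O(|z|^2).
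\]
Averaging over $\pa B_r$ yields $a\le a-c_m|q-\tilde q|\,r+O(r^2)$ with $c_m>0$. Letting $r\to0$, we get $q=\tilde q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Replacing $w$ by $d^{-1}w(x_0+d\,\cdot)$ preserves both \eqref{eq:main} and the family \eqref{eq:bubble}. So we may assume that $x_0=0$ and $d=1$, and then $\lambda(x)^2=1+|x|^2$.

\emph{Step 1: radial symmetry.} Let $x\in\pa\HH$. By Lemma \ref{lem:boundary} and \eqref{eq:quad}, equality holds in \eqref{eq:critical} on $\pa\HH$. By Lemma \ref{lem:comparison}, it then holds in all of $\HH\setminus B_{\lambda(x)}(x)$. Therefore the involution $\varphi_{x,\lambda(x)}$ is an isometry of $(\R^n_+,g)$.

The inversion $\iota=\varphi_{-e_n,\sqrt2}$ exchanges $\R^n_+$ with $B_1$, and $e_n$ with $0$. Write $\iota^*g=v^{-2}|dz|^2$ on $B_1$, so that $v=w_{-e_n,\sqrt2}$. The sphere $\pa B_{\lambda(x)}(x)$ passes through $e_n$ and $-e_n$, so $\iota$ maps it to the hyperplane through $0$ with normal $x+e_n$. Hence $\iota\circ\varphi_{x,\lambda(x)}\circ\iota$ is the Euclidean reflection in that hyperplane, and $v$ is invariant under it. These hyperplanes are dense among all hyperplanes through $0$. Thus $v=v(r)$ with $r=|z|$.

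\emph{Step 2: the radial equation.} For $0<r<1$, the eigenvalues of $A[v]$ are
\[
\mu=\frac{vv'}r-\frac{(v')^2}2\quad(n-1\text{ times}),\qquad \nu=vv''-\frac{(v')^2}2 .
\]
Differentiating $\mu$, and dividing the equation $\sigma_k(A[v])=2^k\binom nk$ by $\binom nk$, we find
\[
\mu'=\Big(\frac1r-\frac{v'}v\Big)(\nu-\mu),\qquad \mu^k+\frac kn\,\mu^{k-1}(\nu-\mu)=2^k .
\]
Together these say that $(r/v)^n(\mu^k-2^k)$ is constant. The constant is $0$, because $\mu$ is bounded near $r=0$. So $\mu^k=2^k$ and $\nu=\mu$. Since $\sigma_1(A[v])>0$, we get $A[v]=2I$. The identity $\nu=\mu$ reads $v''=v'/r$, so $v=c_1|z|^2+c_2$.

By \eqref{eq:quad}, $w=v_{-e_n,\sqrt2}$ has the form $a|x-\bar x|^2+c$. Then $2I=A[w]=2ac\,I$, so $c=1/a$. This is \eqref{eq:bubble} with $b=a^2$. Finally $A_g^{\T}=2I$ and $h_g=w_n=-2\sqrt b\,\bar x_n$, so \eqref{eq:Bk} becomes \eqref{eq:root}. The left side of \eqref{eq:root} is an odd, strictly increasing polynomial in $h$, which gives the remaining assertions.
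\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Pull the metric back to $\HH$ by $\iota$ and apply Theorem \ref{thm:main}. By \eqref{eq:quad}, the Kelvin transforms preserve the family $a|x-\bar x|^2+1/a$, $a>0$.
\end{proof}

\section{Appendix}

The following lemma takes the place of the corner Hopf lemmas in \cite{LZhang,Wei,CLL}. We apply Hopf's barrier on a whole half annulus, so the corner needs no separate treatment.

\begin{lem}\label{lem:hopf}
Let $L$ and $\ell$ be operators of the form \eqref{eq:L} and \eqref{eq:l}, with continuous coefficients on $\HH\setminus B_\lambda$ and $\pa\HH\setminus B_\lambda$ respectively. Assume that $(F^{ij})$ is positive definite, and that either $(G^{\alpha\beta})$ is positive definite or $\ell=\pa_n$. Let $\psi\in C^2(\HH\setminus B_\lambda)$ satisfy
\[
\psi\ge0,\qquad \psi\not\equiv0,\qquad L\psi\le0,\qquad \ell\psi\le0 .
\]
Then $\psi>0$ in $\HH\setminus\overline{B_\lambda}$, and for some $\ve>0$,
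\[
\psi\ge\ve(|y|-\lambda)\quad\text{on }K=\{y\in\HH:\lambda\le|y|\le2\lambda\}.
\]
\end{lem}

\begin{proof}
Since $\psi\ge0$, we may replace $F$ and $G$ by $-|F|$ and $-|G|$, and so assume that $F,G\le0$. The strong maximum principle \cite[Theorem 3.5]{GT} gives $\psi>0$ in $\R^n_+\setminus\overline{B_\lambda}$. At a zero of $\psi$ on $\pa\HH\setminus\overline{B_\lambda}$ we would have $\bar\nabla\psi=0$, $\bar\nabla^2\psi\ge0$ and, by Hopf's lemma \cite[Lemma 3.4]{GT}, $\psi_n>0$. This contradicts $\ell\psi\le0$ and proves the first assertion.

For the second, put
\[
\rho=(|y|^2-\lambda^2)(1+y_n),\qquad \eta=e^{\tau\rho}-1 .
\]
On $K$ we have $\rho\ge0$ and $y\cdot\nabla\rho\ge2\lambda^2$. So $\nabla\rho\ne0$ on $K$, and $\bar\nabla\rho\neq0$ on $K\cap\pa\HH$. For large $\tau$,
\[
L\eta=e^{\tau\rho}\big(\tau^2F^{ij}\rho_i\rho_j+O(\tau)\big)>0\quad\text{on }K .
\]
Also $\ell\eta>0$ on $K\cap\pa\HH$ wherever $|y|>\lambda$. If $(G^{\alpha\beta})$ is positive definite, this follows from the same computation. If $\ell=\pa_n$, it follows from $\rho_n=|y|^2-\lambda^2$.

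By the first assertion, there is $\delta>0$ with $\psi\ge\delta\eta$ where $|y|=2\lambda$. The same inequality holds where $|y|=\lambda$, because $\eta=0$ there. Suppose that $\psi-\delta\eta$ has a negative minimum on $K$. At the minimum point $\lambda<|y|<2\lambda$, and we have $L(\psi-\delta\eta)\ge0$ if $y_n>0$, or $\ell(\psi-\delta\eta)\ge0$ if $y_n=0$. Both are impossible. Hence $\psi\ge\delta\eta\ge\delta\tau\rho\ge2\delta\tau\lambda(|y|-\lambda)$ on $K$.
\end{proof}

\end{document}
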